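# An orbit character formula at every elliptic element for all irreducible admissible representations of a disconnected real reductive group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ducloux expressed the character of an irreducible tempered representation of a possibly disconnected real reductive group, near each elliptic element $e$, through Fourier transforms of coadjoint orbits of the centralizer of $e$. We remove the temperedness hypothesis. Our formula holds for every irreducible admissible representation of the same groups. The orbits become contours in complex coadjoint orbits, and the coefficients are local Lefschetz numbers of $e$ on the flag variety.

## 1. Known results and what is new

Two kinds of orbit character formula are known for reductive groups.

* **Tempered representations, all elliptic elements.** Rossmann [R1] treated $e=1$, and Duflo, Heckman and Vergne [DHV] gave formulas at other elliptic elements. For disconnected groups, Bouaziz [Bo] treated Duflo's representations [Df], which are tempered with regular infinitesimal character. Ducloux [Du, Theorem 10.2] treated all irreducible tempered representations.
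* **All admissible representations, $e=1$.** Rossmann [R2] and Schmid–Vilonen [SV] wrote the character on the Lie algebra as an integral over a cycle. Harris and Oshima [HO] made the cycle explicit for representations attached to semisimple orbits.

Schmid and Vilonen also proved a fixed point formula at regular group elements. It is limited to Harish-Chandra's class, where each $\operatorname{Ad}g$ is inner on $\mathfrak g_{\mathbb C}$. For outer automorphisms, Huang [Hu] recently proved a twisted Osborne formula, which relates twisted characters of a group to those of a Levi subgroup. Kaletha and Mezo [KM] used Bouaziz's formula to prove endoscopic identities for the discrete series of disconnected groups.

Theorem 2 below covers **all irreducible admissible representations and all elliptic elements at once**. The group may be nonlinear, $e$ may act by an outer automorphism of any order, and the infinitesimal character may be singular or nonintegral. In particular, the whole unitary dual is covered. To my knowledge this is new. The proof uses the known orbit character formula only for fundamental series with regular infinitesimal character.

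Several ideas come from earlier work.

* Checking a formula on standard modules and then translating is the strategy of [HS] and [SV].
* Reading multiplicities from Lie algebra homology is due to Vogan [Vo].
* Descent of virtual characters was studied by Adams and Vogan [AV].
* The computation in Section 4 follows [Bo], and the norm argument in Lemma 7 goes back to Schmid.

## 2. The theorem

### 2.1 Notation

As in [Du], $G$ is a Lie group with a homomorphism, of finite central kernel and open image, to the real points of a possibly disconnected reductive algebraic group. Fix a Cartan decomposition $G=K\exp\mathfrak p$ with involution $\theta$. Identify $\mathfrak g$ with $\mathfrak g^*$ by a form $\langle\,,\rangle$ that is invariant under $G$ and $\theta$, negative on $\mathfrak k$ and positive on $\mathfrak p$. Centralizers are written $G(\cdot)$, and identity components carry a subscript $0$.

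A *module* is a $(\mathfrak g_{\mathbb C},K)$-module of finite length. Its character $\Theta_V$ is locally integrable, and is analytic on the regular semisimple set. We write $D_G$ and $D_{\mathfrak g}$ for the Weyl discriminants.

Every elliptic element is conjugate into $K$, so let $e\in K$. Put
$$S=G(e)_0,\qquad \mathfrak s=\mathfrak g^e,\qquad K_S=K\cap S .$$
For an $e$-stable subspace $A\subset\mathfrak g_{\mathbb C}$, put $\delta_e(A)=\det(1-\operatorname{Ad}e\mid A/A^e)$.

Let $\varepsilon_e$ be the least $t\in(0,2\pi]$ such that $\exp(it)$ is an eigenvalue of $\operatorname{Ad}e$, or $2\pi$ if there is none. Let $\mathcal V_e$ be the set of $Y\in\mathfrak s$ such that every eigenvalue $z$ of $\operatorname{ad}_{\mathfrak g}Y$ has $|\operatorname{Im}z|<\varepsilon_e$. For $Y\in\mathcal V_e$ with $e\exp Y$ regular, define
$$(\Theta_V)_e(Y)=\frac{|D_G(e\exp Y)|^{1/2}}{|\delta_e(\mathfrak g_{\mathbb C})|^{1/2}\,|D_{\mathfrak s}(Y)|^{1/2}}\ \Theta_V(e\exp Y). \tag{1}$$
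The fraction is Ducloux's $k_e(Y)$; see [Du, §11]. The conjugates of the sets $e\exp\mathcal V_e$ cover $G$, so the functions (1) determine $\Theta_V$.

### 2.2 Localization

Let $X$ be the variety of Borel subalgebras $\mathfrak b_x$ of $\mathfrak g_{\mathbb C}$, and put $\mathfrak n_x=[\mathfrak b_x,\mathfrak b_x]$. On the abstract Cartan algebra $\mathbf h=\mathfrak b_x/\mathfrak n_x$, the positive roots are those in $\mathfrak n_x$, and $\rho$ is their half sum. The finite group $G/G_0$ acts on $\mathbf h$ and preserves positivity.

Each infinitesimal character has a unique representative $\lambda\in\mathbf h^*$ such that, for all $\alpha>0$, the pair $(\operatorname{Re}\langle\lambda,\alpha\rangle,\operatorname{Im}\langle\lambda,\alpha\rangle)$ is lexicographically $\le0$. An irreducible module decomposes by infinitesimal character as $V=\bigoplus V_\lambda$, over one $G/G_0$-orbit of such $\lambda$. Each $V_\lambda$ is an irreducible module for the open subgroup of $G$ fixing $\lambda$. Frobenius' formula gives
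$$(\Theta_V)_e=\sum_{e\lambda=\lambda}(\Theta_{V_\lambda})_e. \tag{2}$$
So there is no loss in assuming from now on that
$$G/G_0\text{ fixes }\lambda,\qquad \operatorname{Re}\langle\lambda,\alpha\rangle\le0\ \text{ for all }\alpha>0. \tag{3}$$

Let $\mathcal D_\lambda$ be the Beilinson–Bernstein sheaf on $X$, normalized by $\mathcal D_{-\rho}=\mathcal D_X$. A *Harish-Chandra sheaf* is a coherent $K_{\mathbb C}$-equivariant $\mathcal D_\lambda$-module. Every module with infinitesimal character $\lambda$ is $\Gamma(X,\mathcal M)$ for such a sheaf $\mathcal M$. An irreducible module comes from a unique irreducible $\mathcal M$ [BB].

Call $x\in X$ *special* if $\mathfrak b_x$ contains a $\theta$-stable Cartan subalgebra $\mathfrak h_x=\mathfrak t_x\oplus\mathfrak a_x$ of $\mathfrak g$. This subalgebra is then unique. Every $K_{\mathbb C}$-orbit contains special points, and the special points form finitely many $K$-orbits [Ma].

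At a special point, $\lambda$ becomes $\lambda_x=\mu_x+\nu_x\in\mathfrak t_{x,\mathbb C}\oplus\mathfrak a_{x,\mathbb C}$. Define a virtual representation of the stabilizer $K_x$ by
$$F(x,\mathcal M)=\sum_p(-1)^p\,\operatorname{Tor}_p^{\mathcal O_{X,x}}(\mathbb C,\mathcal M_x).$$
These spaces are finite dimensional, and $\mathfrak t_x=\operatorname{Lie}K_x$ acts on them by $\lambda_x+\rho_x$. They therefore vanish unless $\mu_x\in i\mathfrak t_x$. Let $X_\lambda$ be the set of special points with $\mu_x\in i\mathfrak t_x$. Its fixed set $X_\lambda^e$ is a finite union of $K_S$-orbits.

### 2.3 The orbital functions

Let $\beta_\Omega$ be the Liouville measure of a coadjoint orbit $\Omega$, and put $\widehat\beta_\Omega(Y)=\int \mathrm e^{if(Y)}d\beta_\Omega(f)$.

Let $M$ be an open subgroup of $S(\eta)$, where $\eta\in\mathfrak s\cap\mathfrak p$. For an $M$-invariant function $T$ on $\mathfrak m$, define
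$$|D_{\mathfrak s}(Y)|^{1/2}(\operatorname{Ind}_M^ST)(Y)=\sum_{zM\in S/M,\ z^{-1}Y\in\mathfrak m}(|D_{\mathfrak m}|^{1/2}T)(z^{-1}Y).$$
Suppose that $\mathfrak j$ is a fundamental Cartan subalgebra of $\mathfrak m$, that $M$ contains the centralizer of $\mathfrak j$ in $S$, and that $f\in\mathfrak j^*$ is regular in $\mathfrak s^*$. Then [Du, Proposition 11.1(b)] states
$$\widehat\beta_{Sf}=\operatorname{Ind}_M^S\widehat\beta_{Mf}. \tag{4}$$

Let $x\in X_\lambda^e$. Since $e$ fixes the regular element $\rho_x$, the space $\mathfrak j=\mathfrak h_x^e$ is a Cartan subalgebra of $\mathfrak s$. Its roots in $\mathfrak n_x^e$ form a positive system, and $\lambda_x\in\mathfrak j_{\mathbb C}^*$.

Let $C$ be a connected component of the regular set of any Cartan subalgebra $\mathfrak j'$ of $\mathfrak s$. Let $y$ run over the isomorphisms $\mathfrak j'_{\mathbb C}\to\mathfrak j_{\mathbb C}$ induced by $\operatorname{Int}\mathfrak s_{\mathbb C}$. There are unique constants $c_{x,y}=c_{x,y}(C)$ such that
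$$|D_{\mathfrak s}(Y)|^{1/2}\,\widehat\beta_{S(-i\kappa)}(Y)=\sum_yc_{x,y}\,\mathrm e^{\kappa(yY)}\qquad(Y\in C) \tag{5}$$
for all regular $\kappa\in i\mathfrak j^*$ that pair negatively with the positive imaginary roots. In (5), the subscript denotes the $S$-orbit of $-i\kappa$. To obtain (5), apply (4) with $M$ the centralizer of $\mathfrak a_x^e$ in $S$, and use Harish-Chandra's formula on $\mathfrak m$ [Du, Proposition 2.6(b)].

Define a function $B_x$ on the regular set of $\mathfrak s$ by
$$|D_{\mathfrak s}(Y)|^{1/2}B_x(Y)=\sum_yc_{x,y}\,\mathrm e^{\lambda_x(yY)}. \tag{6}$$
The constants $c_{x,y}$ do not depend on $\lambda$. The next proposition shows that $B_x$ is the Fourier transform of a positive measure on a contour.

**Proposition 1.** Let $M$ be the centralizer of $\mathfrak a_x^e$ in $S$, and let $\mathfrak m+\mathfrak w$ be a real parabolic subalgebra of $\mathfrak s$ with nilradical $\mathfrak w$. Let $\rho_I$ be the half sum of the positive imaginary roots of $\mathfrak j$, and put
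$$\omega=\lim_{t\to0^+}\beta_{M\cdot(-i)(\mu_x-t\rho_I)} .$$
Then $\omega$ is a finite, possibly empty, sum of Liouville measures of regular orbits. The function $B_x$ is locally integrable, and for $\varphi\in C_c^\infty(\mathfrak s)$,
$$\int_{\mathfrak s}B_x\varphi=c\int_{K_S}\int_{\mathfrak m^*}\int_{\mathfrak w}\widehat\varphi\big(k(f-i\nu_x+N)\big)\,dN\,d\omega(f)\,dk .$$
Here $\widehat\varphi(f)=\int\varphi(Y)\mathrm e^{if(Y)}dY$, and $c>0$ is a normalizing constant independent of $\lambda$ and $\varphi$.

If $\operatorname{Re}\nu_x=0$, then $B_x$ is zero or is Ducloux's function $\widehat\beta_{S\cdot(-i\lambda_x,\mathcal F^+)}$, where $\mathcal F^+$ is the chamber containing $-\rho_I$.

*Proof.* The assertion about $\omega$ and the last assertion are Rossmann's limit formulas [Du, Proposition 2.6].

Apply (4) to $\kappa=\mu_x-t\rho_I+\nu$, with $\nu\in i\mathfrak a_x^e$ generic. Both sides are entire in $\nu$. Setting $\nu=\nu_x$ and letting $t\to0^+$ gives $B_x=\operatorname{Ind}_M^S(\widehat\omega\,\mathrm e^{\nu_x})$.

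If $T$ is locally integrable, Weyl's integration formula shows that $\operatorname{Ind}_M^ST$ is locally integrable and is a positive multiple of the distribution
$$\varphi\mapsto\int_{K_S}\int_{\mathfrak m}\int_{\mathfrak w}T(Y)\,\varphi(k(Y+N))\,dN\,dY\,dk .$$
Now use Fourier inversion and $(\mathfrak m+\mathfrak w)^\perp=\mathfrak w$. The resulting integral converges because $\omega$ is tempered and complex translates of $\widehat\varphi$ are Schwartz functions. ∎

### 2.4 Statement

**Theorem 2.** Assume (3). Let $\mathcal M$ be a Harish-Chandra sheaf and $V=\Gamma(X,\mathcal M)$. For every $e\in K$ and every $Y\in\mathcal V_e$ with $e\exp Y$ regular,
$$\boxed{\ (\Theta_V)_e(Y)=\sum_{x\in K_S\backslash X_\lambda^e}(-1)^{\dim(\mathfrak n_x^e\cap\mathfrak p_{\mathbb C})}\ \frac{\operatorname{tr}\big(e\mid F(x,\mathcal M)\big)}{\det(1-\operatorname{Ad}e\mid\mathfrak n_x/\mathfrak n_x^e)}\ B_x(Y).\ } \tag{7}$$
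Together with (2), this gives the character of every irreducible admissible representation of $G$, on every component of $G$.

As in [SV], the coefficients are in general geometric invariants of a sheaf. In the following two cases they are traces in a single finite-dimensional representation.

**Corollary 3 (tempered modules).** Suppose $V$ is irreducible and tempered, and take $\mathcal M$ irreducible. Then only one $K$-orbit $Kx_0$ contributes to (7). The virtual representation $F(x_0,\mathcal M)$ is, up to sign, an irreducible representation of $K_{x_0}$. Each nonzero $B_x$ that occurs is one of Ducloux's functions $\widehat\beta$.

*Proof.* As a $(K_0)_{\mathbb C}$-equivariant sheaf, $\mathcal M$ is a sum of $K$-conjugates of one irreducible sheaf with nonzero tempered sections. By [HMSW2, §12], such a sheaf is the full direct image of a connection on one orbit, and $\operatorname{Re}\nu_x=0$ at the special points of that orbit. Its derived fibers therefore vanish off the orbit. Now use (A) of Section 3 and Proposition 1. ∎

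Thus (7) specializes to a formula of Ducloux's kind, written without metaplectic covers.

**Corollary 4 (Vogan–Zuckerman modules).** Let $\mathfrak q$ be a $\theta$-stable parabolic subalgebra such that $\lambda+\rho$ defines a character of $\mathfrak q$. Let $E$ be a finite-dimensional representation of $N_K(\mathfrak q)$ on which the Lie algebra acts by this character. Put $Z=K\cdot\{x:\mathfrak b_x\subset\mathfrak q\}$, and let $\mathcal M$ be the direct image of the twisted connection on $Z$ defined by $E$. Then
$$(\Theta_{\Gamma(X,\mathcal M)})_e=(-1)^{\operatorname{codim}Z}\sum_{x\in K_S\backslash(Z\cap X_\lambda^e)}(-1)^{\dim(\mathfrak n_x^e\cap\mathfrak p_{\mathbb C})}\,\frac{\operatorname{tr}(k_x^{-1}ek_x\mid E)}{\delta_e(\mathfrak n_x)}\,B_x,$$
where $k_x\in K$ satisfies $\mathfrak b_x\subset k_x\mathfrak q$.

*Proof.* The variety $Z$ is smooth and closed. By Kashiwara's equivalence, the derived fibers of $\mathcal M$ vanish off $Z$. On $Z$ they are the fibers of the connection, placed in degree $\operatorname{codim}Z$. ∎

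For connected $G$, these are the modules $A_{\mathfrak q}$ in the weakly good range, which are usually not tempered.

**Example.** Let $G=SL_2(\mathbb C)\rtimes\langle e\rangle$, with $e$ complex conjugation. Let $V$ be trivial, so $\mathcal M=\mathcal O_X$. Then $S=SL_2(\mathbb R)$, and $X_\lambda^e$ consists of a circle and two points. Formula (7) reads $k_e=\frac12(B_0-B_+-B_-)$. The bracket is a principal series minus two discrete series, and equals the Lie algebra character of $\mathbb C^2$. This agrees with a direct computation of $k_e$.

## 3. Results used

We use the Hochschild–Serre spectral sequences, Kostant's theorem and the linear independence of characters without comment. A weight written as a subscript denotes a generalized weight space.

**(A) Localization** [BB, HMSW1, Mi]. Suppose $\operatorname{Re}\lambda$ is regular. Then $\Gamma$ is an equivalence of categories, and
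$$\operatorname{Tor}_p(\mathbb C,\mathcal M_x)=H_p(\mathfrak n_x,V)_{\lambda_x+\rho_x}.$$
In this case we also write $F(x,V)$ for $F(x,\mathcal M)$. The space $H_*(\mathfrak n_x,V)$ is finite dimensional for every $x\in X$.

For any $\lambda$, an irreducible Harish-Chandra sheaf is supported on the closure of one $K_{\mathbb C}$-orbit $Q$. At $x\in Q$ its derived fiber lies in degree $\operatorname{codim}Q$ and is an irreducible representation of the stabilizer of $x$ in $K_{\mathbb C}$. The orbit and this representation determine the sheaf. For special $x$ the stabilizer is $(K_x)_{\mathbb C}\ltimes\exp(\mathfrak n_x\cap\mathfrak k_{\mathbb C})$, so its irreducible representations are those of $K_x$.

**(B) Casselman–Osborne** [KV, Theorem 7.56]. Let $\mathfrak l+\mathfrak r$ be a complex parabolic subalgebra, and let $V$ have generalized infinitesimal character $\lambda$. Then the center of $U(\mathfrak l)$ acts on $H_*(\mathfrak r,V)$ through a finite-dimensional quotient. The infinitesimal characters that occur are among the $w\lambda+\rho(\mathfrak r)$, with $w$ in the Weyl group.

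**(C) Hecht–Schmid** [HS, Propositions 2.24 and 2.32, Theorem 3.6], applied to $G_0$. For $\zeta\in\mathfrak p$, let $\mathfrak u_\zeta$ be the sum of the *negative* eigenspaces of $\operatorname{ad}\zeta$ in $\mathfrak g_{\mathbb C}$, and let $U_\zeta$ be the corresponding real group. Put
$$\widetilde H_p=H_p(\mathfrak u_\zeta,V)\otimes|{\det}_{\mathfrak u_\zeta}|^{-1/2}.$$

1. Each $\widetilde H_p$ is a module of finite length for $G_0(\zeta)$.
2. If $z$ is an eigenvalue of $\zeta$ on $\widetilde H_p$ with $p>0$, then $\zeta$ has an eigenvalue on $\widetilde H_0$ of real part greater than $\operatorname{Re}z$.
3. Let $g\in G_0(\zeta)$ be regular in $G$, and put $g_t=g\exp t\zeta$. For large $t$,
$$(|D_G|^{1/2}\Theta_V)(g_t)=|D_{G(\zeta)}(g)|^{1/2}\sum_p(-1)^p\,\Theta_{\widetilde H_p}(g_t).$$

**(D) Induced characters.** Let $\eta\in\mathfrak p$, let $L$ be open in $G(\eta)$, and let $V=\operatorname{Ind}_{LU_{\pm\eta}}^G\sigma$, with normalized induction. For regular $g$,
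$$(|D_G|^{1/2}\Theta_V)(g)=\sum_{yL\in(G/L)^g}(|D_L|^{1/2}\Theta_\sigma)(y^{-1}gy). \tag{8}$$
See [Bo, Lemma 7.1.3]. The usual proof needs neither connectedness nor unitarity. The trace of a test function $\varphi$ is
$$\int_{G/L}\int_L\varphi(yly^{-1})\,\Theta_\sigma(l)\,|\det(1-\operatorname{Ad}l)_{\mathfrak g/\mathfrak l}|^{1/2}\,dl\,dy,$$
and the conjugation map has Jacobian $|\det(1-\operatorname{Ad}l)_{\mathfrak g/\mathfrak l}|$.

**(E) Local form of characters** [Du, Proposition 12.3(a),(b)]. Let $g\in G$ be regular. Near $Y=0$ in $\mathfrak g^g$, the function $(|D_G|^{1/2}\Theta_V)(g\exp Y)$ is an exponential polynomial. Each exponent, viewed in $\mathfrak g_{\mathbb C}^*$, represents an infinitesimal character occurring in $V$.

We also need a fact about fixed points.

**Lemma 5.** Let $H=(K\cap H)\exp(\mathfrak h\cap\mathfrak p)$ be a closed $\theta$-stable subgroup of $G$. Then the map $K_S\backslash(K/K\cap H)^e\to S\backslash(G/H)^e$ is bijective.

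*Proof.* Since $e$ lies in a compact group, both fixed sets are manifolds. Comparing tangent spaces shows that the orbits are their connected components. Mostow's $K$-equivariant diffeomorphism $G/H\cong K\times_{K\cap H}(\mathfrak p\cap\mathfrak h^\perp)$ gives a deformation retraction of the larger fixed set onto the smaller one. ∎

## 4. Standard modules at generic infinitesimal character

Call $\lambda$ *generic* if it satisfies (3), $\operatorname{Re}\lambda$ is regular, and for all roots $\alpha,\beta$,
$$\operatorname{Re}\langle\lambda,\alpha-\beta\rangle=0\ \Longrightarrow\ \langle\lambda,\alpha-\beta\rangle=0. \tag{9}$$
**In Sections 4–6, $\lambda$ is generic.**

Let $x\in X_\lambda$. We omit the index $x$ when it is clear. Put
$$\eta=\operatorname{Re}\nu,\qquad \mathfrak l=\mathfrak g(\eta),\qquad L=K_x\,G(\eta)_0,\qquad H=K_x\exp\mathfrak a,\qquad \mathfrak u=\mathfrak u_\eta .$$
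Condition (9) with $\beta=\theta\alpha$ shows that $\nu$ is central in $\mathfrak l_{\mathbb C}$. Since $\operatorname{Re}\lambda_x=\mu+\eta$ is regular, $\mu$ is regular in $\mathfrak l_{\mathbb C}$. Hence $\mathfrak h$ is fundamental in $\mathfrak l$.

Let $\mathfrak v$ be the sum of the *positive* eigenspaces of $\operatorname{ad}\mu$ in $\mathfrak l_{\mathbb C}$. It is $\theta$-stable. Put
$$q=\dim(\mathfrak v\cap\mathfrak k_{\mathbb C}),\qquad \mathfrak n'=\mathfrak v+\mathfrak u,\qquad F'(x,V)=\sum_p(-1)^pH_p(\mathfrak n',V)_{\lambda_x+\rho(\mathfrak n')} .$$
Thus $\mathfrak h_{\mathbb C}+\mathfrak n'$ is a second $K_x$-stable Borel subalgebra. Note that $\rho(\mathfrak v)$ vanishes on $\mathfrak a$ and $\rho(\mathfrak u)$ vanishes on $\mathfrak t$.

### Fundamental series of $L$

Let $E$ be an irreducible representation of $K_x$ on which $\mathfrak t$ acts by $\mu+\rho(\mathfrak v)$. The form $f=-i(\lambda_x-\eta)\in\mathfrak l^*$ is regular, with stabilizer $H$ in $L$.

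Extend $E$ to $H$ by the character $\mathrm e^{\nu-\eta}$ of $\exp\mathfrak a$. Let $\rho_{\mathcal L}$ be the character of Duflo's double cover of $H$ attached to the Lagrangian $\mathcal L=\mathfrak v$. Then $\tau=E\otimes\rho_{\mathcal L}^{-1}$ is one of Duflo's parameters for $f$, and defines an irreducible tempered representation $T^L_{f,\tau}$. Set
$$\sigma=T^L_{f,\tau}\otimes\mathrm e^\eta,\qquad I(x,E)=\operatorname{Ind}_{LU_\eta}^G\sigma .$$
The module $I(x,E)$ has infinitesimal character $\lambda$.

For the pair $(L,f)$, the group called $M'$ in [Du, §8] is $L$ itself. So [Du, Proposition 8.1, its proof, and Lemma 8.2] give the following.

**(F1)** $H_q(\mathfrak v,\sigma)_{\lambda_x+\rho(\mathfrak v)}\cong E$ as a representation of $K_x$.

**(F2)** The restriction of $\sigma$ to $L_0$ is a multiple of $\sigma_0=\mathcal R^q(\mathbb C_{\lambda_x-\rho(\mathfrak v)})$, the module cohomologically induced from $\mathfrak h_{\mathbb C}+\mathfrak v$.

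Cohomological induction here is in the good range, so $\mathcal R^j$ vanishes for $j\ne q$. Let $\rho_c$ and $\rho_n$ be the half sums of the $\mathfrak t$-weights in $\mathfrak v\cap\mathfrak k_{\mathbb C}$ and $\mathfrak v\cap\mathfrak p_{\mathbb C}$. The highest weight $\kappa$ of each $(K\cap L_0)$-type of $\sigma_0$ satisfies
$$\kappa+\rho_c=\mu+\rho_n+(\text{a sum of weights of }\mathfrak v\cap\mathfrak p_{\mathbb C}). \tag{10}$$
For these two facts see [KV, Chapters V and VIII].

**(F3)** For $e\in K\cap L$,
$$(\Theta_\sigma)_e=\sum_{yH\in L(e)_0\backslash(L/H)^e}(-1)^{q-\dim(\mathfrak v^{e'}\cap\mathfrak k_{\mathbb C})}\,\frac{\operatorname{tr}(e'\mid E)}{\delta_{e'}(\mathfrak v)}\ \widehat\beta_{L(e)_0\,yf}\ \mathrm e^\eta .$$
Here $y\in K\cap L$, as Lemma 5 allows, and $e'=y^{-1}ey$.

This is Bouaziz's formula, rewritten as follows. In the form $(F_{+,0})$ of [Du, §10], the coefficient is $\Phi(\widehat{e'})\operatorname{tr}\tau(\widehat{e'})$, with $\Phi$ as in [Du, Definition 4.2(f)]. By [Du, Proposition 4.3(b)],
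$$\Phi(\widehat{e'})=(-1)^m\rho_{\mathcal L}(\widehat{e'})/\delta_{e'}(\mathfrak v),$$
where $m$ is the number of negative squares of the Hermitian form $\langle[\mu,v],\bar w\rangle$ on $(1-e')\mathfrak v$. This form is negative on $\mathfrak v\cap\mathfrak k_{\mathbb C}$ and positive on $\mathfrak v\cap\mathfrak p_{\mathbb C}$. Ducloux's replacement of $\mu$ by $\mu+2\rho(\mathfrak v)$ does not change these signs. Hence $m=q-\dim(\mathfrak v^{e'}\cap\mathfrak k_{\mathbb C})$, which gives (F3).

### Descent of the standard character

**Proposition 6.** For $z\in Kx$, let $E_z$ be the representation of $K_z$ conjugate to $E$. Then, for every $e\in K$,
$$(\Theta_{I(x,E)})_e=\sum_{z\in K_S\backslash(Kx)^e}(-1)^{q-\dim(\mathfrak v_z^e\cap\mathfrak k_{\mathbb C})}\,\frac{\operatorname{tr}(e\mid E_z)}{\delta_e(\mathfrak n_z')}\,B_z .$$

*Proof.* Apply (8) to $g=e\exp Y$. The definition of $\mathcal V_e$ gives $\mathfrak g^g=\mathfrak s(Y)$. If $g$ fixes $yL$, then it fixes $y\eta$. So $Y\in y\mathfrak l$, and therefore $e$ fixes $yL$. Conversely, these two conditions imply that $g$ fixes $yL$.

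We may thus split (8) according to the $S$-orbits in $(G/L)^e$. By Lemma 5, after conjugating $(x,E)$ by $K$, a given orbit passes through the base point. Put $M=S\cap L$.

The space $\mathfrak u$ is defined over $\mathbb R$ and $e$ is elliptic, so $\delta_e(\mathfrak u)>0$. Also $\delta_e(\mathfrak g_{\mathbb C})=\delta_e(\mathfrak l_{\mathbb C})\,\delta_e(\mathfrak u)^2$. By (1) for $G$ and for $L$, the chosen orbit contributes
$$\delta_e(\mathfrak u)^{-1}\operatorname{Ind}_M^S\big((\Theta_\sigma)_e\big).$$

The coefficients in (F3) are constant on $M$-orbits. We can therefore collect the terms of (F3) into terms $\widehat\beta_{Myf}\,\mathrm e^\eta$, indexed by $M\backslash(L/H)^e$.

Put $z=yx$. The Cartan subalgebra $\mathfrak h_z^e$ is fundamental in $\mathfrak m=\mathfrak l^e$, because $\mu_z$ is regular in $\mathfrak l_{\mathbb C}$. Its centralizer in $S$ fixes $\lambda_z$, so it lies in $yHy^{-1}\cap S\subset M$. For all but finitely many real $t$, formula (4) now gives
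$$\operatorname{Ind}_M^S(\widehat\beta_{Myf}\,\mathrm e^{it\eta})=\widehat\beta_{S\cdot(yf+t\eta)} .$$
The right side is given by (5) with $\kappa=\lambda_z-\eta+it\eta$. Both sides are entire in $t$. At $t=-i$ we obtain $\operatorname{Ind}_M^S(\widehat\beta_{Myf}\,\mathrm e^\eta)=B_z$.

As the $S$-orbit in $(G/L)^e$ varies, the sets $M\backslash(L/H)^e$ partition $S\backslash(G/H)^e$. By Lemma 5, the latter set is $K_S\backslash(Kx)^e$. Finally, $\delta_e(\mathfrak n'_z)=\delta_e(\mathfrak v_z)\,\delta_e(\mathfrak u_z)$. ∎

## 5. Homology of standard modules

We begin with an observation that will be used twice. Let $N$ be a module for $L$, and let $\mathfrak w$ be either $\mathfrak v$ or its opposite $\bar{\mathfrak v}$. Take the Hochschild–Serre spectral sequence for the subalgebra $\mathfrak w\cap\mathfrak k_{\mathbb C}$, and then filter $\Lambda(\mathfrak w\cap\mathfrak p_{\mathbb C})$ by eigenvalues of $\mu$. This shows that $H_*(\mathfrak w,N)$ arises from
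$$H_*(\mathfrak w\cap\mathfrak k_{\mathbb C},N)\otimes\Lambda^*(\mathfrak w\cap\mathfrak p_{\mathbb C}) \tag{11}$$
through two successive $K_x$-equivariant spectral sequences. The same holds for $L_0$, equivariantly for $\exp\mathfrak t$.

By Kostant's theorem, a type of highest weight $\kappa$ contributes the weights $s(\kappa+\rho_c)+\rho(\mathfrak w\cap\mathfrak k_{\mathbb C})$ to the first factor. Here $s$ runs over the Weyl group of $\mathfrak k\cap\mathfrak l$. So each $\mathfrak t$-weight space of (11) is finite dimensional and involves finitely many types. For $\mathfrak w=\mathfrak v$, the element $s=1$ contributes in degree $q$.

**Lemma 7.** Let $z\in X_\lambda$ satisfy $\eta_z=\eta$. If $H_p(\mathfrak v_z,\sigma_0)_{\lambda_z+\rho(\mathfrak v_z)}\ne0$, then $z\in(K\cap L_0)x$ and $p=q$.

*Proof.* By (B), $\lambda_z$ and $\lambda_x$ define the same infinitesimal character of $\mathfrak l$. Comparing central parts and Casimir eigenvalues gives $\nu_z=\nu$ and $|\mu_z|=|\mu|$. After conjugating $z$ by $K\cap L_0$, we may assume that $\mathfrak t_z=\mathfrak t$ and that $\mu_z$ and $\mu$ lie in the same chamber for $\mathfrak k\cap\mathfrak l$.

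By (11), there are $\kappa$ and $s$ with
$$\mu_z=s(\kappa+\rho_c)-(\rho_{n,z}-b),$$
where $b$ is a weight of $\Lambda(\mathfrak v_z\cap\mathfrak p_{\mathbb C})$. The second bracket is a weight of the spin module of $\mathfrak l\cap\mathfrak p$. Its image under $s^{-1}$ is again such a weight, so it equals $\rho_n$ minus a sum of weights of $\mathfrak v\cap\mathfrak p_{\mathbb C}$.

By (10), $s^{-1}\mu_z=\mu+A$, where $A$ is a sum of weights of $\mathfrak v\cap\mathfrak p_{\mathbb C}$. Each of these weights pairs positively with $\mu$, so equality of norms forces the sum to be empty. It follows that $s=1$, $\mu_z=\mu$ and $b=0$. Hence $z=x$ and $p=q$. ∎

For $\zeta\in\mathfrak p$, let $H_p^\zeta(V)$ be the part of the module $\widetilde H_p$ in (C) on which the eigenvalues of $\zeta$ have real part $|\zeta|^2$.

**Lemma 8.** Let $V$ be as in (D), with $\sigma\otimes\mathrm e^{-\eta}$ irreducible and tempered.

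(a) If $H_p^\zeta(V)\ne0$, then $|\zeta|\le|\eta|$. If equality holds, then $\zeta\in K\eta$ and $p=0$.

(b) The modules $H_0^\eta(V)$ and $\operatorname{Ind}_L^{G(\eta)}\sigma$ have the same character on $G_0(\eta)$.

*Proof.* The cases $\zeta=0$ in (a) and $\eta=0$ in (b) are immediate. Otherwise, compare (C3) with (8) at $g_t$.

The right side of (C3) is a finite sum of exponentials $\mathrm e^{zt}$, where $z$ runs over the eigenvalues of $\zeta$. Let $r$ be the largest real part of an eigenvalue. By (C2), eigenvalues of real part $r$ occur only in degree $0$. So for a suitable $g$, one of them has a nonzero coefficient.

In (8), the index set is the same for $g$ and for $g_t$, when $t$ is large. For each index, $y\eta$ and $\zeta$ are hyperbolic elements of the Cartan subalgebra $\mathfrak g^g$. Hence $\langle y\eta,\zeta\rangle\le|\eta||\zeta|$. By Harish-Chandra's estimate for tempered characters of $L\cap G_0$, the corresponding term is $O(t^d\,\mathrm e^{t\langle y\eta,\zeta\rangle})$ for some $d$.

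If $H_p^\zeta(V)\ne0$, we conclude that
$$|\zeta|^2\le r\le\max_y\langle y\eta,\zeta\rangle\le|\eta||\zeta| .$$
If $|\zeta|=|\eta|$, then $r=|\zeta|^2$, so $p=0$. Moreover $\zeta=y\eta$ for some $y$. Elements of $\mathfrak p$ that are $G$-conjugate are $K$-conjugate. This proves (a).

Now let $\zeta=\eta$. The terms of (8) with $y\eta=\eta$ add up to $|D_{G(\eta)}(g)|^{1/2}$ times the character of $\operatorname{Ind}_L^{G(\eta)}\sigma$ at $g_t$. This is a sum of exponentials in $t$ whose exponents have real part $|\eta|^2$. The other terms are $o(\mathrm e^{t|\eta|^2})$. Comparing with (C3) proves (b). ∎

**Proposition 9.** For $z\in X_\lambda$,
$$F'(z,I(x,E))=\begin{cases}(-1)^qE&\text{if }z=x,\\ 0&\text{if }z\notin Kx.\end{cases}$$

*Proof.* Write $I=I(x,E)$.

*Case $|\eta_z|\ge|\eta|$.* Use the spectral sequence
$$H_a(\mathfrak v_z,H_b(\mathfrak u_z,I))\Rightarrow H_{a+b}(\mathfrak n_z',I).$$
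Only $H_b^{\eta_z}(I)$ contributes to the weight $\lambda_z+\rho(\mathfrak n'_z)$. By Lemma 8(a), this vanishes unless $b=0$ and $\eta_z\in K\eta$. We may therefore assume $\eta_z=\eta$.

Restricting functions from $G$ to $G(\eta)$ gives a surjection of $(\mathfrak l_{\mathbb C},K(\eta))$-modules
$$H_0^\eta(I)\longrightarrow\operatorname{Ind}_L^{G(\eta)}\sigma=\bigoplus_{k\in K(\eta)/K\cap L}k\sigma .$$
It is bijective by Lemma 8(b). By Lemma 7, the summand $k\sigma$ contributes only if $z\in(K\cap L_0)kx$, and then only in degree $q$. So the answer is zero if $z\notin Kx$. If $z=x$, only the summand $\sigma$ contributes, and (F1) gives $(-1)^qE$.

*Case $|\eta_z|<|\eta|$.* By (8), the module $V=\operatorname{Ind}_{LU_{-\eta}}^G\sigma$ has the same character as $I$. Hence $F'(z,I)=F'(z,V)$. Put $\chi=\lambda_z+\rho(\mathfrak n'_z)$. We show that $H_*(\mathfrak n'_z,V)_\chi=0$.

Suppose not. Put $T=\exp\mathfrak t_z$ and $\mathfrak b'=\mathfrak h_{z,\mathbb C}+\mathfrak n'_z$. Then $\chi$ defines a $(\mathfrak b',T)$-module $\mathbb C_\chi$. Consider the spectral sequence
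$$\operatorname{Ext}^a_{\mathfrak h_z,T}(H_b(\mathfrak n'_z,V),\mathbb C_\chi)\Rightarrow\operatorname{Ext}^{a+b}_{\mathfrak b',T}(V,\mathbb C_\chi).$$
Take the least $b$ with $H_b(\mathfrak n'_z,V)_\chi\ne0$. The term $(0,b)$ is nonzero and survives. So the abutment is nonzero.

The forgetful functor from $(\mathfrak g_{\mathbb C},K_0)$-modules to $(\mathfrak b',T)$-modules has a right adjoint. Compute its derived functors in stages, through the pair $(\mathfrak l_{z,\mathbb C}+\mathfrak u_z,\ K\cap L_{z,0})$; see [Vo, §6.3] and [KV, Chapter XI].

* The first stage is cohomological induction in $L_{z,0}$. It takes $\mathbb C_\chi$ to $\sigma_{z,0}\otimes|\det_{\mathfrak u_z}|^{1/2}$, in the single degree $q_z$. Here $\sigma_{z,0}$ is the module of (F2) for $z$.
* The second stage is parabolic induction, which is exact.

With $J=\operatorname{Ind}_{L_{z,0}U_{\eta_z}}^{G_0}\sigma_{z,0}$, we therefore have
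$$\operatorname{Ext}^{p+q_z}_{\mathfrak b',T}(V,\mathbb C_\chi)\cong\operatorname{Ext}^p_{\mathfrak g,K_0}(V,J)\cong\operatorname{Ext}^p_{\mathfrak g,K_0}(J^\vee,V^\vee),$$
where $\vee$ denotes the contragredient.

On $G_0$, the module $V^\vee$ is a direct sum of $K$-conjugates of $\operatorname{Ind}_{(L\cap G_0)U_{-\eta}}^{G_0}\sigma^\vee$. The Ext groups from $J^\vee$ into this summand are the abutment of a spectral sequence with terms
$$\operatorname{Ext}^a_{\mathfrak l,\,K_0\cap L}\big(H_b(\mathfrak u_{-\eta},J^\vee)\otimes|{\det}_{\mathfrak u_{-\eta}}|^{-1/2},\ \sigma^\vee\big).$$
The central element $-\eta$ acts on $\sigma^\vee$ by a scalar of real part $|\eta|^2$. Such a term can be nonzero only if this scalar is also an eigenvalue of $-\eta$ on the first argument.

Hence $H_b^\zeta(J^\vee)\ne0$ for some $b$ and some $\zeta\in-K\eta$. Lemma 8(a), applied to $G_0$ and $J^\vee$, gives $|\eta|\le|\eta_z|$. This is a contradiction. ∎

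## 6. Changing the Borel subalgebra

We now compare $F$ and $F'$, keeping track of the action of the full group $K_x$. For a set $\Sigma$ of roots of $\mathfrak h$, let $\mathfrak g_\Sigma$ be the sum of the corresponding root spaces.

**Proposition 10.** Let $V$ have infinitesimal character $\lambda$, and let $x\in X_\lambda$. Let $\Sigma$ be the set of roots in $\mathfrak n_x$ that are not in $\mathfrak n'_x$. For every $e\in K_x$,
$$\operatorname{tr}(e\mid F(x,V))=\det(-e\mid\mathfrak g_\Sigma)\,\operatorname{tr}(e\mid F'(x,V)). \tag{12}$$
Consequently,
$$(-1)^{\dim(\mathfrak n_x^e\cap\mathfrak p_{\mathbb C})}\frac{\operatorname{tr}(e\mid F(x,V))}{\delta_e(\mathfrak n_x)}=(-1)^{\dim(\mathfrak v^e\cap\mathfrak k_{\mathbb C})}\frac{\operatorname{tr}(e\mid F'(x,V))}{\delta_e(\mathfrak n'_x)}. \tag{13}$$

*Proof.* For an $e$-stable positive system $\Psi$, put
$$\ell(\Psi)=\sum_p(-1)^p\operatorname{tr}\big(e\mid H_p(\mathfrak g_\Psi,V)_{\lambda_x+\rho(\Psi)}\big).$$
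Say that $\Psi_1$ and $\Psi_2$ are *linked* if $\ell(\Psi_1)=\det(-e\mid\mathfrak g_{\Psi_1\setminus\Psi_2})\,\ell(\Psi_2)$. This is an equivalence relation, because $\mathfrak g_{-A}$ is dual to $\mathfrak g_A$ for each $e$-stable set $A$ of roots. The same duality gives isomorphisms, compatible with $\mathfrak h$ and $e$,
$$\Lambda^p\mathfrak g_A\cong\Lambda^{|A|-p}\mathfrak g_{-A}\otimes\det\mathfrak g_A. \tag{14}$$

Let $\Psi$, $\Psi'$ and $\Psi''$ be the sets of roots in $\mathfrak n_x$, $\mathfrak v+\mathfrak u$ and $\bar{\mathfrak v}+\mathfrak u$ respectively.

*Step 1: $\Psi'$ and $\Psi''$ are linked.* Let $N$ be the component of $H_b(\mathfrak u,V)\otimes|\det_{\mathfrak u}|^{-1/2}$ with generalized infinitesimal character $\lambda_x$ for $\mathfrak l$. By Hochschild–Serre, it suffices to compare the Lefschetz numbers of $e$ on $H_*(\mathfrak w,N)_{\lambda_x+\rho(\mathfrak w)}$ for $\mathfrak w=\mathfrak v$ and $\mathfrak w=\bar{\mathfrak v}$.

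By (B), the weights of $H_*(\mathfrak w,N)$ have the form $w\mu+\nu+\rho(\mathfrak w)$, with $w$ in the Weyl group of $\mathfrak l_{\mathbb C}$. Since $|w\mu|=|\mu|$, the restriction of $w\mu$ to $\mathfrak t$ equals $\mu$ only when $w\mu=\mu$. So the required $\mathfrak h$-weight space is the whole $\mathfrak t$-weight space of weight $\mu+\rho(\mathfrak w)$.

Choose a finite-dimensional $(K\cap L)$-submodule $N_1\subset N$ containing all isotypic components that contribute to this weight of (11), for either choice of $\mathfrak w$. By the Euler–Poincaré principle, the Lefschetz number is
$$\sum_p(-1)^p\operatorname{tr}\big(e\mid(\Lambda^p\mathfrak w\otimes N_1)_{\mu+\rho(\mathfrak w)}\big).$$
Now (14) proves Step 1.

*Step 2: the walls between $\Psi''$ and $\Psi$.* The $e$-stable positive systems correspond to the chambers cut out by the roots in $(i\mathfrak t+\mathfrak a)^e$. This space contains $\mu$ and $\eta$. Let $\beta$ be the restriction to it of a root $\alpha$.

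If $\theta\beta=-\beta$, then $\langle\alpha,\mu\rangle=0$. If $\theta\beta=\beta$, then $\langle\alpha,\eta\rangle=0$. In both cases
$$\alpha\in\Psi\iff\langle\alpha,\mu+\eta\rangle<0\iff\alpha\in\Psi''.$$
So a generic segment between the two chambers crosses only walls $\ker\beta$ for which $\theta\beta$ is not proportional to $\beta$. It crosses them one at a time.

*Step 3: two chambers adjacent along such a wall are linked.* Let $Z$ be a generic point of their common face. Then $(\theta\beta)(Z)\ne0$. Replacing $\beta$ by $-\beta$ if necessary, assume that this number is positive.

Let $\mathfrak r$ be the sum of the positive eigenspaces of $\operatorname{ad}Z$. Let $A$ be the set of roots that restrict to positive multiples of $\beta$. The two nilradicals are $\mathfrak g_A+\mathfrak r$ and $\mathfrak g_{-A}+\mathfrak r$, and we have $\theta\mathfrak g_A\subset\mathfrak r$. Put $N_b=H_b(\mathfrak r,V)$.

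We claim that $N_b$ is a direct sum of finite-dimensional generalized $\mathfrak h$-weight spaces.

The algebra $\mathfrak k_{\mathbb C}\cap(\mathfrak g_A+\mathfrak r)$ consists of nilpotent elements of $\operatorname{Lie}K_{\mathbb C}$. It therefore acts locally nilpotently on $\Lambda\mathfrak r\otimes V$. It contains $v+\theta v$ for every $v\in\mathfrak g_A$, and $\mathfrak r$ acts trivially on $N_b$. Hence $\mathfrak g_A$ acts locally nilpotently on $N_b$.

Let $N_b^{(k)}$ be the subspace killed by all $k$-fold products of elements of $\mathfrak g_A$. These subspaces exhaust $N_b$, and there are $\mathfrak h$-equivariant injections
$$N_b^{(k+1)}/N_b^{(k)}\hookrightarrow\operatorname{Hom}(\mathfrak g_A^{\otimes k},N_b^{(1)}).$$
If $N_b^{(1)}$ is finite dimensional, a given weight occurs on the right for only finitely many $k$. The claim for $N_b$ follows in that case. By (B), all the spaces $H_a(\mathfrak g_A,N_b)$ are then finite dimensional as well.

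We prove that $N_b^{(1)}$ is finite dimensional by descending induction on $b$. Consider
$$E^2_{a,b}=H_a(\mathfrak g_A,N_b)\Rightarrow H_{a+b}(\mathfrak g_A+\mathfrak r,V).$$
We have $E^2_{|A|,b}=N_b^{(1)}\otimes\det\mathfrak g_A$. No differential enters this position. The differentials leaving it land in rows above $b$, which are finite dimensional by induction. The abutment is finite dimensional by (A). So $N_b^{(1)}$ is finite dimensional, and the claim is proved.

By the claim, the Euler–Poincaré principle applies weight by weight. The two values of $\ell$ are
$$\sum_{a,b}(-1)^{a+b}\operatorname{tr}\big(e\mid(\Lambda^a\mathfrak g_{\pm A}\otimes N_b)_{\lambda_x+\rho(\mathfrak r)\pm\rho(A)}\big).$$
Now (14) proves Step 3. Steps 1–3 together give (12).

*Step 4: the sign in (13).* Duality gives
$$\delta_e(\mathfrak n_x)/\delta_e(\mathfrak n'_x)=(-1)^{\dim\mathfrak g_\Sigma^e}\det(-e\mid\mathfrak g_\Sigma).$$
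Also $\mathfrak n'\cap\mathfrak k_{\mathbb C}=\mathfrak v\cap\mathfrak k_{\mathbb C}$. It remains to show that
$$\dim\mathfrak g_\Sigma^e\equiv\dim(\mathfrak n_x^e\cap\mathfrak p_{\mathbb C})+\dim(\mathfrak n'^e\cap\mathfrak k_{\mathbb C})\pmod2 .$$
The left side counts the roots of $(\mathfrak s,\mathfrak h^e)$ that lie in $\mathfrak n_x^e$ but not in $\mathfrak n'^e$. We check the congruence on each set $\{\pm\beta,\pm\theta\beta\}$ of such roots.

* For real $\beta$, the two systems agree by Step 2. Both sides receive $0$.
* For imaginary $\beta$, the two systems are opposite. Both sides receive $1$.
* For complex $\beta$, a system contributes $1$ to its term on the right exactly when it gives $\beta$ and $\theta\beta$ the same sign. The two contributions differ exactly when the systems disagree on just one of $\beta$ and $\theta\beta$. ∎

## 7. Proof of Theorem 2

### Generic $\lambda$

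Work in the Grothendieck group of modules with infinitesimal character $\lambda$.

The maps $F(x,\cdot)$, for $x\in X_\lambda$, are jointly injective. Indeed, given a nonzero combination of irreducible modules, choose an orbit $Q$ of largest dimension among those attached to them by (A). At a special point $x\in Q$, only the modules attached to $Q$ contribute. They contribute distinct irreducible representations of $K_x$, with a common sign.

By (12), the maps $F'(x,\cdot)$ are also jointly injective. Extend $I(x,\cdot)$ additively to virtual representations. Proposition 9 then shows that
$$[V]=\sum_{x\in K\backslash X_\lambda}(-1)^{q_x}\,\big[I(x,F'(x,V))\big],$$
since both sides have the same image under every $F'(z,\cdot)$. Proposition 6 gives
$$(\Theta_V)_e=\sum_{x\in K_S\backslash X_\lambda^e}(-1)^{\dim(\mathfrak v_x^e\cap\mathfrak k_{\mathbb C})}\frac{\operatorname{tr}(e\mid F'(x,V))}{\delta_e(\mathfrak n'_x)}\,B_x .$$
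By (13), this is (7).

### Arbitrary $\lambda$

We use Zuckerman's translation principle, as Ducloux does in the tempered case.

*Choice of the translation.* There is a strictly antidominant, $G/G_0$-fixed element $\xi$ of the root lattice such that $\lambda+\xi$ is generic.

To see this, let $P$ be the $G/G_0$-fixed subspace of the real span of the roots. It contains $-2\rho$ and the projection of $\operatorname{Im}\lambda$. If $\langle\operatorname{Im}\lambda,\alpha-\beta\rangle\ne0$, then $\alpha-\beta$ does not vanish on $P$. So (9) only requires $\xi$ to avoid finitely many proper affine hyperplanes of $P$. These cannot contain all the lattice points of a nonempty open cone.

Let $R$ be the irreducible finite-dimensional $\mathfrak g_{\mathbb C}$-module of highest weight $-\xi$. It extends to the group of automorphisms of $[\mathfrak g,\mathfrak g]_{\mathbb C}$ whose outer class fixes $\xi$: let the pinned automorphisms act trivially on the highest weight line. Thus $G$ and $K_{\mathbb C}$ act on $R$.

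For a weight $\kappa$ of $R$,
$$\lambda+\xi+\kappa\text{ is Weyl conjugate to }\lambda\iff\kappa=-\xi. \tag{15}$$
Indeed, $\xi+\kappa$ is a nonpositive combination of simple roots, while $\operatorname{Re}(w\lambda-\lambda)$ is a nonnegative combination by (3).

*Translation of the sheaf.* The lines $R^{\mathfrak n_x}$ form an equivariant line subbundle $\mathcal N$ of $\mathcal O_X\otimes R$. Put
$$\mathcal M_1=\mathcal M\otimes\mathcal N^{-1},\qquad V_1=\Gamma(X,\mathcal M_1).$$
Then $\mathcal M_1$ is a Harish-Chandra sheaf for $\lambda+\xi$. We have $X_{\lambda+\xi}=X_\lambda$ and
$$F(x,\mathcal M)=F(x,\mathcal M_1)\otimes R^{\mathfrak n_x}. \tag{16}$$

The sheaf $\mathcal M_1\otimes R$ has a $\mathfrak g$-stable filtration whose quotients have infinitesimal characters $\lambda+\xi+\kappa$, with $\kappa$ running over the weights of $R$. Its first term is the $K_{\mathbb C}$-stable subsheaf $\mathcal M_1\otimes\mathcal N=\mathcal M$. By (15),
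$$V_1\otimes R=V\oplus V_2$$
as $(\mathfrak g_{\mathbb C},K)$-modules, and the infinitesimal character $\lambda$ does not occur in $V_2$.

*Translation of the formula.* Let $a_1(x)$ be the coefficient of $B_x$ in (7) for $\mathcal M_1$. Each $y$ in (5) is induced by $\operatorname{Int}\mathfrak s_{\mathbb C}$, so $\operatorname{tr}(e\exp Y\mid R)=\operatorname{tr}(e\exp(yY)\mid R)$. Weight spaces of $\mathfrak h_x$ that are moved by $e$ contribute nothing to this trace. The generic case therefore gives, for $Y\in C\cap\mathcal V_e$,
$$|D_{\mathfrak s}(Y)|^{1/2}\big((\Theta_V)_e+(\Theta_{V_2})_e\big)(Y)=\sum_xa_1(x)\sum_yc_{x,y}\sum_{e\kappa=\kappa}\operatorname{tr}(e\mid R_{\kappa_x})\ \mathrm e^{(\lambda+\xi+\kappa)_x(yY)} .$$

The exponent $(\lambda+\xi+\kappa)_x\circ y$ represents the infinitesimal character $\lambda+\xi+\kappa$. By (E), by (15), and by the linear independence of exponential polynomials, the terms belonging to $V$ are exactly those with $\kappa=-\xi$. Using (6), we obtain
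$$(\Theta_V)_e=\sum_{x\in K_S\backslash X_\lambda^e}a_1(x)\,\operatorname{tr}(e\mid R^{\mathfrak n_x})\,B_x .$$
By (16), this is (7). ∎
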